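\documentclass[10pt,a4paper,envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{paralist}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\nl}{\textsc{NL}\xspace}
\newcommand{\nctwo}{\textsc{NC}$^2$\xspace}
\newcommand{\np}{\textsc{NP}\xspace}
\newcommand{\conp}{\textsc{coNP}\xspace}
\newcommand{\pspace}{\textsc{PSpace}\xspace}
\newcommand{\expspace}{\textsc{ExpSpace}\xspace}
\newcommand{\ackermann}{\textsc{Ackermann}\xspace}

\title{Tight Bounds for Universality of Unambiguous and Boundedly Ambiguous VASS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Universality of Unambiguous and Boundedly Ambiguous VASS}
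\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider the universality problem for Vector Addition Systems with States (VASS) that accept by final states. Czerwi\'nski, Figueira and Hofman showed that it is \expspace-complete for unambiguous VASS. They conjectured that it is \conp-complete in dimension one with binary updates, and that it stays \expspace-hard without $\eps$-transitions. We prove both conjectures, the second one already over a one-letter alphabet. We also extend their \expspace upper bound to $k$-ambiguous VASS, for which the known bound was \ackermann. Finally, we show that checking unambiguity is \pspace-complete already in dimension one with binary updates.
\end{abstract}

\section{Introduction}

The number of accepting runs that a word may have is a natural measure of the nondeterminism of an automaton. An automaton is \emph{$k$-ambiguous} if this number never exceeds $k$, and \emph{unambiguous} if $k=1$. Such a bound lets one reason about words by counting runs. For finite automata, this brings the universality problem (is every word accepted?) from \pspace down to polynomial time for each fixed $k$~\cite{SH85}. For unambiguous finite automata the problem is even in \nctwo~\cite{Tzeng96}.

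For Vector Addition Systems with States (VASS) the gain is much larger. Their universality problem is \ackermann-complete, already with one counter~\cite{HT14}. Czerwi\'nski, Figueira and Hofman~\cite{CFH20} proved that for unambiguous VASS it is \expspace-complete, and \pspace-complete in each fixed dimension $d\geq 2$ with binary updates. They left two conjectures. In dimension one they placed the problem between \conp and \pspace, and conjectured that it is in \conp. Their \expspace lower bound hides an entire computation inside $\eps$-transitions, and they conjectured that the bound holds without such transitions.

Later work has dealt with neighbouring questions. Almagor, Boker, Hofman and Totzke~\cite{ABHT20} obtained the \conp bound for one counter over a one-letter alphabet, leaving the gap for general alphabets. Czerwi\'nski and Hofman~\cite{CH25} showed that inclusion and equivalence of $k$-ambiguous VASS are \ackermann-complete. As far as we know, this also gives the best previous upper bound for universality when $k\geq2$. Czerwi\'nski and Orlikowski~\cite{CO25} studied the expressive power of $k$-ambiguous VASS and showed that their regularity is decidable.

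\paragraph*{Our contribution}
We prove both conjectures of~\cite{CFH20}. With one counter the shortest rejected word can be exponentially long. We show that, unless non-universality is already visible from the cycles of the system, some rejected word is generated by a grammar of polynomial size. For the lower bound we give a variant of Lipton's construction~\cite{Lipton76} in which exactly one run is accepting at every moment, even in the middle of a zero test.

We further show that the upper bounds of~\cite{CFH20} do not need unambiguity: they all hold for $k$-ambiguous VASS. Lastly, we close the one gap that~\cite{CFH20} left for the problem of checking unambiguity. The precise statements are in Section~\ref{sec:results}.

\section{Preliminaries}

We write $[i,j]$ for $\{i,\dots,j\}$. A \emph{VASS} of dimension $d$, or \emph{$d$-VASS}, is a tuple $V=(\Sigma,d,Q,q_0,\delta,F)$ with a finite alphabet $\Sigma$, a finite set of states $Q$, an initial state $q_0$, final states $F\subseteq Q$, and a finite set of transitions $\delta\subseteq Q\times(\Sigma\cup\{\eps\})\times\Z^d\times Q$. Throughout, $n=|Q|$, and $M\geq1$ bounds the absolute values of the numbers in $\delta$. These numbers are written in binary unless we say otherwise. Finite automata are the case $d=0$; otherwise we assume $d\geq1$. When an auxiliary construction produces parallel transitions, we keep them distinct.

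A \emph{path} is a possibly empty sequence of consecutive transitions. It \emph{reads} the concatenation of their labels, and its \emph{effect} is the sum of their vectors. A \emph{cycle} is a nonempty path that ends where it starts. A path is \emph{accepting} if it leads from $q_0$ to $F$. The \emph{counter values} along a path from $q_0$ are the effects of its prefixes, and the path is a \emph{run} if they are all nonnegative. The language $\lang(V)$ consists of the words read by accepting runs, and $V$ is \emph{universal} if $\lang(V)=\Sigma^*$. It is \emph{$k$-ambiguous} if no word has more than $k$ accepting runs. In universality problems the bound on ambiguity is a promise about the input, as in~\cite{CFH20}.

The \emph{drop} of a path is the largest amount by which one of its factors decreases one of the counters. For $D\in\N$, let $V_D$ be the finite automaton with states $Q\times[0,D]^d$ that simulates $V$ but replaces every counter value above $D$ by $D$. This is the profile automaton of~\cite{CFH20}. After a path $\pi$, a truncated counter equals the minimum of the effect of $\pi$ and of the numbers $D+e$, where $e$ ranges over the effects of the suffixes of $\pi$. This gives the following.

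\begin{lemma}\label{lem:trunc}
The accepting runs of $V_D$ over a word correspond bijectively to the accepting runs of $V$ over that word with drop at most $D$.
\end{lemma}

For $j\geq1$ we use a $jd$-VASS $V^{(j)}$ with at most $(2jn)^j$ states, whose accepting paths over $w$ are the $j$-tuples of pairwise distinct accepting paths of $V$ over $w$. Each component has its own $d$ counters. Letters are read by all components together. In an $\eps$-step each component either takes an $\eps$-transition or idles, and at least one does not idle. A component that has idled must go on idling until the next letter. The state stores the $j$ current states, the set of idle components, and the partition of $[1,j]$ into classes of components that have made the same moves so far. It is final if all $j$ states are final and all classes are singletons.

An \emph{$R$-pseudo-run} is a path from $q_0$ on which no counter is negative before it has been at least $R$. Every run is an $R$-pseudo-run, and the condition gets stronger as $R$ grows. An $R$-pseudo-run that is not a run has drop greater than $R$. We need Rackoff's argument~\cite{Rackoff78} in the following form. Put
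\[
\lambda_0=n,\qquad \lambda_i=n(M\lambda_{i-1})^i+\lambda_{i-1},\qquad \Lambda(n,d,M)=M\lambda_d .
\]
By induction, $\lambda_i\leq(2nM)^{3^i\, i!}$.

\begin{proposition}[Rackoff's argument]\label{prop:rackoff}
Let $R\geq\Lambda(n,d,M)$. If $V$ has an accepting $R$-pseudo-run, then it has an accepting run.
\end{proposition}
\begin{proof}
We prove the following for all $I\subseteq[1,d]$, by induction on $i=|I|$. Give the counters in $I$ any nonnegative initial values, and suppose that on some path from a state $q$ to $F$ none of them is negative before it has been at least $R$. Then some path of length at most $\lambda_i$ from $q$ to $F$ keeps all of them nonnegative.

For $i=0$ take a simple path. For $i\geq1$ let $B=M\lambda_{i-1}\leq R$. Cut the path at the first moment when a counter of $I$ is at least $B$, or at its end if this never happens. The counters of $I$ are nonnegative up to and including the cut, and smaller than $B$ before it. By removing repetitions we shorten this part to at most $nB^i$ transitions. If $B$ is never reached, we are done. Otherwise let $I'\subsetneq I$ consist of the counters that are still below $B$ at the cut. They have not yet reached $R$, so by induction we can replace the rest of the path by one of length at most $\lambda_{i-1}$ that keeps them nonnegative. On it the counters of $I\setminus I'$ lose at most $B$. \qed
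\end{proof}

A \emph{linear representation of dimension $m$} of a function $\chi:\Sigma^*\to\Z$ is an expression $\chi(w)=\alpha\,\mu(w)\,\beta$, where $\mu$ is a monoid morphism into the $m\times m$ integer matrices and $\alpha,\beta$ are integer vectors. The next lemma is the standard counting method for finite automata, see~\cite{SH85,Tzeng96}.

\begin{lemma}\label{lem:count}
Let $\A$ be a $k$-ambiguous finite automaton with $N$ states.
\begin{enumerate}[(a)]
\item For each $j\in[0,k]$ there is a function $\chi_j:\Sigma^*\to\N$ that is positive precisely on the words with exactly $j$ accepting runs, and has a linear representation of dimension at most $(N+1)^k$.
\item If $\A$ is not universal, it rejects a word of length less than $(N+1)^k$.
\item Universality of $\A$ can be decided in space polynomial in $k$ and in the logarithm of the size of $\A$. For fixed $k$ it can be decided in \nctwo.
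\end{enumerate}
\end{lemma}
\begin{proof}
Delete the transitions that lie on no accepting run. As the ambiguity is finite, no cycle of $\eps$-transitions remains. Let the matrix $A_a$ count the transitions with label $a$, and let $C=\sum_{i<N}A_\eps^i$. The number of accepting runs over $w=a_1\cdots a_\ell$ is $b(w)=\alpha C(A_{a_1}C)\cdots(A_{a_\ell}C)\beta$, where $\alpha$ and $\beta$ indicate the initial and the final states. So each function $b-i$ has a representation of dimension $N+1$. Kronecker products give a representation of $\chi_j=\pm\prod_{i\in[0,k]\setminus\{j\}}(b-i)$, which proves (a).

Now let $(\alpha,\mu,\beta)$ represent $\chi_0$. The spaces spanned by $\{\alpha\mu(w):|w|\leq i\}$ grow strictly with $i$ until they stabilize, which proves (b). Since $\chi_0\geq0$, the automaton is universal if and only if $\alpha(\sum_{a\in\Sigma}\mu(a))^i\beta=0$ for all $i<(N+1)^k$. This test needs only graph reachability and iterated products of integer matrices. Both are in \nctwo, and hence in space $\log^2$ of their input size~\cite{Cook85}. This proves (c). \qed
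\end{proof}

Two words $v,v'$ are \emph{congruent} for a language $L$ if $uvu'\in L\Leftrightarrow uv'u'\in L$ for all $u,u'$. A \emph{straight-line program} (SLP) of size $s$ defines words $X_1,\dots,X_s$ in turn, each as $\eps$, a letter, or the concatenation of two earlier ones. It \emph{generates} $X_s$.

\section{Results}\label{sec:results}

Our results are the following two theorems.

\begin{theorem}\label{thm:univ}
The universality problem is
\begin{enumerate}[(i)]
\item \conp-complete for unambiguous $1$-VASS with binary encoding;
\item \expspace-hard for unambiguous VASS without $\eps$-transitions, even over a one-letter alphabet and with updates in $\{-1,0,1\}$;
\item \expspace-complete for $k$-ambiguous VASS, for every fixed $k\geq1$, and also when $k$ is part of the input in unary;
\item in \nctwo with unary encoding and in \pspace with binary encoding, for $k$-ambiguous $d$-VASS with $k$ and $d$ fixed.
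\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:unamb}
Checking whether a $d$-VASS with binary encoding is unambiguous is \pspace-complete, for every $d\geq1$.
\end{theorem}

Items (i) and (ii) of Theorem~\ref{thm:univ} are the two conjectures of~\cite{CFH20}. All upper bounds allow $\eps$-transitions. The lower bound in (i), the case $k=1$ of (iii) and (iv), and all of Theorem~\ref{thm:unamb} except the lower bound for $d=1$ are due to~\cite{CFH20}. That paper also shows that the \pspace bound in (iv) is tight for $d\geq2$. Note that in dimension one, using the promise of unambiguity is easier than checking it, unless $\np=\pspace$.

\paragraph*{Organization}
Section~\ref{sec:univ} proves Theorem~\ref{thm:univ}. The upper bounds of (iii) and (iv) are in Proposition~\ref{prop:kamb}, and that of (i) is in Proposition~\ref{prop:conp}. Item (ii), which implies the lower bound of (iii), is Proposition~\ref{prop:hard}. Section~\ref{sec:unamb} proves Theorem~\ref{thm:unamb}.

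\section{Testing for Universality}\label{sec:univ}

\subsection{Upper bounds}

We begin with bounded ambiguity, since its main lemma is also used for one counter.

\begin{proposition}[Theorem~\ref{thm:univ}(iii) and (iv), upper bounds]\label{prop:kamb}
Universality of $k$-ambiguous VASS, with $k$ given in unary, is in \expspace. For fixed $k$ and $d$ it is in \pspace with binary encoding and in \nctwo with unary encoding.
\end{proposition}

The proof in~\cite{CFH20} shows that \emph{all} accepting runs of a universal unambiguous VASS have small drop. This fails for $k=2$, since one may take the union of any unambiguous VASS with a universal deterministic automaton. We show that every word has \emph{some} accepting run with small drop. If a word has none, we enlarge the drops of its runs until each of them becomes illegal. The danger is that the modified word acquires new runs. To exclude this, we pass to a finite automaton of bounded ambiguity, as is done by other means in~\cite{CH25}, and we keep the number of its runs fixed by the following lemma.

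\begin{lemma}\label{lem:pump}
Consider a finite automaton with $s$ states whose transitions carry integer weights in $[-M,M]$. Let $\chi:\Sigma^*\to\N$ have a linear representation of dimension $m$. For states $p,q$, let $\Pi$ be the set of paths from $p$ to $q$ that read a word on which $\chi$ is positive. If some path in $\Pi$ has total weight greater than $smM$, then $\Pi$ contains paths of arbitrarily large weight.
\end{lemma}
\begin{proof}
Suppose that the weights in $\Pi$ have a maximum $\Delta$. We show that $\Delta\leq smM$. Let $(\alpha,\mu,\beta)$ represent $\chi$. To a transition from $r$ to $r'$ with label $a$ and weight $e$ associate the matrix $t^e\,U_{rr'}\otimes\mu(a)$, where $t$ is a variable and $U_{rr'}$ is a matrix unit. Let $A(t)$ be the sum of these $sm\times sm$ matrices. For suitable integer vectors $\gamma,\eta$ we have
\[
f:=\sum_{\pi\in\Pi}\chi(\mathrm{word}(\pi))\;t^{\mathrm{weight}(\pi)}z^{|\pi|}=\gamma\,(I-zA(t))^{-1}\eta .
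\]
By Cramer's rule,
\[
\det(I-zA(t))\cdot f=\gamma\,\mathrm{adj}(I-zA(t))\,\eta .
\]
Read this as an identity between Laurent series in $1/t$ over the integral domain $\Z[[z]]$, where degrees in $t$ add under multiplication. The series $f$ has degree $\Delta$, because its terms are positive and cannot cancel. The determinant equals $1$ at $z=0$, so its degree is at least $0$. The right-hand side has degree at most $smM$. \qed
\end{proof}

Define $R_0=\Lambda\big((2(k+1)n)^{k+1},(k+1)d,M\big)$ and, for $i\geq0$,
\[
N_i=n(R_i+1)^d,\qquad E_i=(2kN_i)^k(N_i+1)^kM,\qquad R_{i+1}=k(E_i+M).
\]
Then $R_i\leq R_{i+1}\leq R_i^{O(dk)}$, and therefore
\begin{equation}\label{eq:size}
R_k\leq(2nM)^{2^{O(dk\log(2dk))}}.
\end{equation}

\begin{lemma}\label{lem:drop}
If $V$ is $k$-ambiguous and universal, then every word has an accepting run with drop at most $R_k$.
\end{lemma}
\begin{proof}
No word has more than $k$ accepting $R_0$-pseudo-runs. Otherwise $V^{(k+1)}$ would have an accepting $R_0$-pseudo-run, hence an accepting run by Proposition~\ref{prop:rackoff}, and $V$ would not be $k$-ambiguous.

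Suppose that $w$ has no accepting run with drop at most $R_k$. Let $P_i$ be the set of accepting $R_i$-pseudo-runs over $w$. Each of the sets $P_0\supseteq\dots\supseteq P_k$ has between $1$ and $k$ elements. Hence $P_i=P_{i+1}=\{\rho_1,\dots,\rho_j\}$ for some $i<k$ and $j\in[1,k]$. Every $\rho_h$ has drop greater than $R_{i+1}$. If $\rho_h$ is a run this holds by the choice of $w$, and if not it holds because $\rho_h\in P_{i+1}$. Let $c_h$ be a counter on which this drop occurs.

Let $\B$ be the finite automaton with the $N_i$ states $Q\times([0,R_i-1]\cup\{\omega\})^d$ that simulates each counter exactly until it is at least $R_i$, and stores $\omega$ for it from then on. Its accepting runs are the accepting $R_i$-pseudo-runs of $V$, so it is $k$-ambiguous. Let $\chi_j$ be given by Lemma~\ref{lem:count}(a) for $\B$. The tuple $(\rho_1,\dots,\rho_j)$ is an accepting path $\pi$ of $\B^{(j)}$, an automaton with at most $(2kN_i)^k$ states. Define the \emph{$h$-weight} of a transition of $\B^{(j)}$ as minus the effect on $c_h$ of the transition of $V$ taken by component $h$, or as $0$ if that component idles.

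For each $h$, some factor of $\pi$ has $h$-weight greater than $k(E_i+M)$. Cutting it whenever the accumulated weight exceeds $E_i$, we get $j$ consecutive pieces, each of $h$-weight greater than $E_i$. For $r=1,\dots,j$, select among the indices not yet selected one whose $r$-th piece ends first, and keep that piece. The pieces kept do not overlap. After renumbering the components we thus have
\[
\pi=\theta_0\,\pi_1\,\theta_1\cdots\pi_j\,\theta_j ,
\]
where $\pi_h$ has $h$-weight greater than $E_i$.

We now replace $\pi_1,\dots,\pi_j$, from left to right, by paths with the same endpoints. We maintain that $\chi_j$ is positive on the word read by the whole path. When it is the turn of $\pi_h$, let $u$ and $u'$ be the words currently read before and after it. The function $v\mapsto\chi_j(uvu')$ has a representation of dimension at most $(N_i+1)^k$. By Lemma~\ref{lem:pump} there are admissible replacements of arbitrarily large $h$-weight. Choose one after which counter $c_h$ of component $h$ is negative. Later replacements do not change this.

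In the end we have a word with exactly $j$ accepting $R_i$-pseudo-runs. They are the $j$ pairwise distinct components of the final path, and none of them is a run. So $V$ rejects this word, a contradiction. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:kamb}]
Let $D=R_k$. By Lemmas~\ref{lem:trunc} and~\ref{lem:drop}, the finite automaton $V_D$ is $k$-ambiguous, and it is universal if and only if $V$ is. By~\eqref{eq:size} it has doubly exponential size and can be produced in exponential space. We run the algorithm of Lemma~\ref{lem:count}(c) on it, recomputing its bits on demand. This takes exponential space. For fixed $k$ and $d$ we have $D\leq(2nM)^{O(1)}$. Then $V_D$ can be produced in polynomial space for binary encoding, and in logarithmic space for unary encoding. Lemma~\ref{lem:count}(c) gives \pspace and \nctwo, respectively. \qed
\end{proof}

We turn to dimension one.

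\begin{proposition}[Theorem~\ref{thm:univ}(i), upper bound]\label{prop:conp}
Universality of unambiguous $1$-VASS with binary encoding is in \conp.
\end{proposition}

The plan is as follows. We first dispose of systems in which a negative cycle can follow a positive one. For the remaining systems we show that any sufficiently large family of disjoint factors of a rejected word can be permuted nontrivially so that the word stays rejected. We also show that the language has few congruence classes. Together, these two facts give a rejected word with a small SLP, which can be guessed and checked.

Fix an unambiguous $1$-VASS $V$. A path is \emph{useful} if it is a factor of an accepting run. A state is \emph{unbounded} if runs reach it with arbitrarily large counter values, and \emph{bounded} otherwise. Successors of unbounded states are unbounded. We call $V$ \emph{tame} if no cycle of negative effect passes through an unbounded state from which there is a path to $F$.

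\begin{lemma}\label{lem:tame}
\begin{enumerate}[(a)]
\item If $V$ is not tame, then it is not universal. Non-tameness is in \np.
\item If $V$ is tame and not universal, it rejects a word of length at most $n(nM+1)$.
\item Let $V$ be tame, and consider a path from $q_0$ made of useful transitions. For each state $q$, the counter values at the visits of $q$ form a monotone sequence.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that some run reaches $q$ with a value above $nM$, and take a shortest such run. Its first $n$ transitions contain a cycle. This cycle is positive, since otherwise we could delete it. Conversely, a positive cycle in a run can be iterated, so every state reachable from it in the transition graph is unbounded. Hence runs reach bounded states only with values at most $nM$. Moreover, unboundedness of $q$ has a short certificate: a run of length at most $n$ that ends with a positive cycle, and a simple path from there to $q$.

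(a) If $V$ is not tame, we can reach a negative cycle with a large counter, iterate it, and proceed to $F$. This gives accepting runs with arbitrarily large drop. Each is the only accepting run of its word, so $V$ is not universal by Lemma~\ref{lem:drop}. The negative cycle can be chosen simple, so non-tameness has a certificate of polynomial size.

(b) A useful path that starts in a bounded state has effect at least $-nM$, by the first paragraph. So does one that starts in an unbounded state: it decomposes into a simple path and cycles, and the cycles are nonnegative by tameness. By Lemma~\ref{lem:trunc}, $V_{nM}$ is an unambiguous automaton for $\lang(V)$ with $n(nM+1)$ states. Apply Lemma~\ref{lem:count}(b).

(c) Consider a cycle of useful transitions through $q$. If $q$ is unbounded, its effect is nonnegative by tameness. If $q$ is bounded, so is every state $p$ of the cycle. Let $\max(p)$ be the largest value with which a run reaches $p$. A useful transition from $p$ to $p'$ can be taken at value $\max(p)$, so its effect is at most $\max(p')-\max(p)$. Summing up, the effect of the cycle is nonpositive. \qed
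\end{proof}

Say that a language $L$ has the \emph{$g$-exchange property} if the following holds. Whenever $u_0x_1u_1\cdots x_gu_g\in L$ and all $x_i$ are nonempty, there is a permutation $\sigma\neq\mathrm{id}$ of $[1,g]$ such that
\[
w_\sigma:=u_0\,x_{\sigma(1)}\,u_1\cdots x_{\sigma(g)}\,u_g\in L .
\]
Restivo and Reutenauer~\cite{RR85} derived a similar property for supports of rational series from polynomial identities of matrices. The next proof adapts the cancellation behind one such identity, the Capelli identity, to runs with a counter. The point is that $g$ does not depend on $M$.

\begin{lemma}\label{lem:exchange}
If $V$ is tame, then $\Sigma^*\setminus\lang(V)$ has the $g$-exchange property for $g=(2n+1)(n^2+1)$.
\end{lemma}
\begin{proof}
Fix the words $u_i$ and $x_i$. Let $X$ be the set of pairs $(\sigma,\rho)$ such that $\rho$ is an accepting run over $w_\sigma$. We construct an involution of $X$ that reverses the sign of $\sigma$.

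Let $(\sigma,\rho)\in X$. There is a unique factorization $\rho=\theta_0\pi_1\theta_1\cdots\pi_g\theta_g$ in which $\theta_i$ reads $u_i$, and $\pi_i$ reads $x_{\sigma(i)}$ and neither begins nor ends with an $\eps$-transition. For each state, \emph{mark} the first and the last step of $\rho$ that enters it. Call a pair $i<j$ \emph{free} if $\pi_i$ and $\pi_j$ have the same source and the same target, and the factor $\pi_i\theta_i\cdots\pi_j$ contains no mark.

A free pair exists. Indeed, there are at most $2n$ marks, so at least $g-2n=(2n+1)n^2+1$ of the paths $\pi_i$ contain none. These lie in at most $2n+1$ unmarked stretches of $\rho$, and there are only $n^2$ pairs of endpoints.

Take the lexicographically least free pair $(i,j)$ and swap $\pi_i$ with $\pi_j$. The result is an accepting path $\rho'$ over $w_{\sigma'}$, where $\sigma'=\sigma\circ(i\;j)$. The swap only reorders the transitions within the factor $\pi_i\theta_i\cdots\pi_j$, and every state entered in this factor is also entered before it and after it. Hence $\rho'$ has the same marked steps as $\rho$, with the same counter values after them. These values are nonnegative. By Lemma~\ref{lem:tame}(c), the value after any step of $\rho'$ lies between two of them. So $\rho'$ is a run, and $(\sigma',\rho')\in X$.

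For every $h$, the swap preserves the endpoints of the path in the place of $\pi_h$. It also preserves which parts of the factorization contain marks. So $(\sigma',\rho')$ has the same free pairs as $(\sigma,\rho)$, and our map is an involution.

It follows that $\sum_{(\sigma,\rho)\in X}\mathrm{sgn}(\sigma)=0$. By unambiguity this is the sum of the signs of all $\sigma$ for which $w_\sigma$ is accepted. The signs of all permutations also sum to $0$, and hence so do the signs of those for which $w_\sigma$ is rejected. Thus if $w_{\mathrm{id}}$ is rejected, so is $w_\sigma$ for some odd $\sigma$. \qed
\end{proof}

\begin{lemma}\label{lem:types}
\begin{enumerate}[(a)]
\item The words of length at most $\ell$ fall into at most $(3nM(\ell+1))^{2n^2}$ congruence classes for $\lang(V)$.
\item Given $V$ and an SLP, one can decide in polynomial time whether $V$ accepts the generated word.
\end{enumerate}
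\end{lemma}
\begin{proof}
The \emph{summary} of a path from $p$ to $q$ is $(p,q,h,e)$, where $e$ is its effect and $h\geq0$ is the least counter value from which it can be executed. The \emph{type} of a word is the set of summaries of the useful paths that read it.

For all $p,q$ and $v$, at most one useful path from $p$ to $q$ reads $v$. To see this, let $\pi,\pi'$ be such paths, occurring in accepting runs $\alpha\pi\beta$ and $\alpha'\pi'\beta'$. Let $\alpha^*$ be the one of $\alpha,\alpha'$ with the larger effect, and let $\beta^*$ be the one of $\beta,\beta'$ that needs the smaller counter value. Then $\alpha^*\pi\beta^*$ and $\alpha^*\pi'\beta^*$ are accepting runs over the same word, so $\pi=\pi'$.

Next, no accepting run contains a cycle of $\eps$-transitions. Depending on its sign, such a cycle could be repeated or deleted, giving a second accepting run. So a useful path reading $v$ has fewer than $n(|v|+1)$ transitions, and the numbers in its summary have absolute value at most $nM(|v|+1)$.

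(a) Words of the same type are congruent, because a factor of an accepting run can be replaced by any path with the same summary. With $B=nM(\ell+1)$, the number of types is at most $(1+(B+1)(2B+1))^{n^2}\leq(3B)^{2n^2}$.

(b) Whether a path is useful depends only on its summary $(p,q,h,e)$. To decide it, take two copies of $V$ and join $p$ in the first to $q$ in the second by two consecutive transitions with effects $-h$ and $h+e$. Then ask whether a run from $q_0$ in the first copy reaches $F$ in the second. This is state reachability in a $1$-VASS with binary encoding, which is in polynomial time~\cite{ACPSW20}.

There are polynomially many useful paths that read $\eps$ or a single letter, and their prefixes are useful. So we can list them by adding one transition at a time. The type of $vv'$ is obtained from the types of $v$ and $v'$: compose each $(p,q,h,e)$ in the former with each $(q,r,h',e')$ in the latter into $(p,r,\max(h,h'-e),e+e')$, and keep the useful results. In this way we compute the types of all words of the SLP. Each has at most $n^2$ elements, with numbers of polynomially many bits. A word is accepted if and only if its type contains some $(q_0,f,0,e)$ with $f\in F$. \qed
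\end{proof}

The next lemma is the core of the argument, and it concerns arbitrary languages. Playing permutations against a lexicographically least word is the idea of Shirshov's height theorem, but the bounds for that theorem in~\cite{BK12} are quasi-polynomial. We minimize a Parikh vector instead, and apply a pigeonhole argument in the spirit of Eisenbrand and Shmonin~\cite{ES06}. The level-by-level pairing is borrowed from recompression~\cite{Jez16}.

\begin{lemma}\label{lem:compress}
Let $\ell,T\geq2$. Suppose that $L$ has the $g$-exchange property, and that the words of length at most $\ell$ fall into at most $T$ congruence classes for $L$. If $L$ contains a word of length $\ell$, then it contains a word of length $\ell$ generated by an SLP of size $O(g^2\log T\log\ell)$.
\end{lemma}
\begin{proof}
Let $r=\lfloor g\log_2T\rfloor+1$, so that $2^r>T^g$. Let $\Gamma$ be a set of nonempty words of equal length, called \emph{blocks}. Let $m\geq1$, and let $s$ be a word. Call a sequence $z\in\Gamma^m$ \emph{good} if $zs$ is a word of $L$ of length $\ell$. We claim that if a good sequence exists, then one exists with fewer than $gr$ distinct blocks.

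The \emph{Parikh vector} of a sequence lists how often each block occurs in it. Take a good $z$ whose Parikh vector is lexicographically least, for some fixed order of $\Gamma$. Suppose that we can choose $gr$ positions of $z$ that carry pairwise distinct blocks. Cut $z$ into $g$ consecutive \emph{segments} with $r$ chosen positions each. For $t\in[1,r]$, let \emph{column} $t$ consist of the $t$-th chosen position of every segment.

We build sets $Z_0\subseteq\dots\subseteq Z_r$ of good sequences, starting with $Z_0=\{z\}$. To get $Z_t$, apply the exchange property to the $g$ blocks in column $t$ of each member of $Z_{t-1}$, and add the result. The members of $Z_{t-1}$ agree with $z$ on column $t$. Each new sequence differs from the one it came from on column $t$ and nowhere else. Hence $|Z_t|=2|Z_{t-1}|$ and $|Z_r|=2^r$. All members of $Z_r$ have the same Parikh vector as $z$.

Among the members of $Z_r$, the $i$-th segment is determined by its own Parikh vector. Indeed, the unchosen positions never change, so the vector tells us which chosen blocks lie in the segment. Each of these blocks has stayed in its column, which fixes its position.

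Since $2^r>T^g$, there are distinct $z',z''\in Z_r$ whose $i$-th segments are congruent for every $i$. For some $i$ these segments differ, and so their Parikh vectors differ. Say that the one in $z'$ is lexicographically smaller. Replace the $i$-th segment of $z''$ by that of $z'$. By congruence the result is good, and its Parikh vector is smaller than that of $z$. This contradiction proves the claim.

We apply the claim in rounds, starting with $\Gamma=\Sigma$, $m=\ell$ and $s=\eps$. A round yields a good sequence that \emph{retains} fewer than $gr$ distinct blocks. If $m=1$ we stop. Otherwise we move its last block to the front of $s$ if $m$ is odd, and group the other blocks into consecutive pairs. These pairs are the blocks of the next round.

There are at most $1+\log_2\ell$ rounds. Each retained block is a letter or the concatenation of two blocks retained in the previous round. The final word is a concatenation of at most $1+\log_2\ell$ retained blocks. So it has an SLP of size $O(gr\log\ell)$. \qed
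\end{proof}

\begin{proof}[of Proposition~\ref{prop:conp}]
Suppose that $V$ is tame and not universal. By Lemma~\ref{lem:tame}(b) it rejects a word of some length $\ell\leq n(nM+1)$. If $\ell\leq1$, this word has an SLP of size one. Otherwise Lemmas~\ref{lem:exchange} and~\ref{lem:types}(a) let us apply Lemma~\ref{lem:compress} to $\Sigma^*\setminus\lang(V)$, with $g=O(n^3)$ and $\log T=O(n^2\log(2nM))$. So some rejected word has an SLP of size $O(n^8\log^2(2nM))$.

To verify non-universality, guess either a certificate that $V$ is not tame, or an SLP of this size for a rejected word. By Lemmas~\ref{lem:tame}(a) and~\ref{lem:types}(b), both kinds of witness are sound and can be checked in polynomial time. \qed
\end{proof}

\subsection{Lower bounds}

\begin{proposition}[Theorem~\ref{thm:univ}(ii)]\label{prop:hard}
Universality is \expspace-hard for unambiguous VASS without $\eps$-transitions, over a one-letter alphabet and with updates in $\{-1,0,1\}$.
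\end{proposition}

We follow Lipton~\cite{Lipton76} in storing a bounded value together with its complement, and in implementing tests up to $N^2$ by tests up to $N$. In his construction a wrong guess may survive for a long time. Without $\eps$-transitions the input can end during that time, and exactly one of the surviving runs must then accept. We therefore let the guess ``zero'' accept for as long as it survives. If it is wrong, the run that guessed the exact value takes over in the very step in which the former is blocked.

A \emph{dial machine} is a VASS over a one-letter alphabet, without $\eps$-transitions and with updates in $\{-1,0,1\}$, extended with four \emph{dials}. It may have no counters. When it is run with \emph{modulus} $N$, each dial holds a residue modulo $N$, initially $0$. A transition has the form $(p,Z,\bar v,U,q)$ with $Z,U\subseteq[1,4]$. It can be taken only if $Z$ is exactly the set of dials that show $0$. It adds $\bar v$ to the counters, which must stay nonnegative, and it \emph{turns} each dial in $U$, that is, subtracts $1$ from it modulo $N$. We require $p\neq q$, which can be arranged by storing the parity of the time in the state. Let $\acc_{\M,N}(t)$ be the number of accepting runs of length $t$ of a dial machine $\M$ with modulus $N$.

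\begin{lemma}\label{lem:root}
There is a constant $c$ with the following property. From a dial machine $\M$ with $s$ states, $e$ transitions and $d$ counters one can compute, in polynomial time, a dial machine $\M'$ with at most $c$ states, at most $e+c$ transitions and $d+s+8$ counters, such that for all even $N\geq2$ and all $t\in\N$,
\[
\acc_{\M',N}(t)=\acc_{\M,N^2}(\varphi(t)),\qquad\text{where }\varphi(t)=\left\lfloor\frac{\max(t-1,0)}{13N^2}\right\rfloor .
\]
\end{lemma}
\begin{proof}
Let $K=N^2$. Two dials modulo $N$ behave as one dial modulo $K$: to turn the pair, turn the low digit, and also the high digit if the low one shows $0$. So $\M'$ has two dials modulo $K$, the \emph{clock} and the \emph{memory}. The clock is turned at every step. It divides time into \emph{phases} of $K$ steps, numbered $0,\dots,K-1$, and lets the machine recognize step $0$.

The machine $\M'$ has the counters of $\M$. It also has one counter for each state of $\M$, which holds $1$ for the current state and $0$ for the others. Finally, for each dial $i$ of $\M$ it has counters $x_i$ and $y_i$, which represent the value $v\in[0,K-1]$ by $x_i=v$ and $y_i=K-v$. The control state contains two bits. The \emph{flag} says whether the current state of $\M$ is final. The \emph{token} is initially $1$. A state of $\M'$ is final if both bits are $1$.

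An initial phase adds $1$ to every $y_i$ at each step, and adds $1$ to the counter of the initial state of $\M$ at step $0$. After that, each step of $\M$ is simulated in $13$ phases. Three phases test each of the four dials, and the last phase performs the update.

\smallskip\noindent\emph{Testing a dial.}
Let the dial be represented by $x=K-b$ and $y=b$, where $b\in[1,K]$. It shows $0$ exactly when $b=K$. The test has \emph{branches} $j\in[1,K]$, and branch $j$ stands for the guess $b=j$.

For $j<K$, branch $j$ chooses at step $j$ of the first phase to start turning the memory, and then turns it at every step. The memory next shows $0$ at step $j$ of the second phase, and then at step $j$ of the third phase, from which point it is left at $0$. Branch $K$ never starts turning the memory. There are no other choices in the test. Thus in each phase, branch $j$ knows whether the current step is \emph{early} (its number is less than $j$) or \emph{late}. From the second phase on, it also knows whether $j=K$. The table gives the action of each step and the value of the token after it.
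\[
\begin{array}{l@{\qquad}l@{\qquad}l}
 & \text{early step} & \text{late step}\\ \hline
\text{first phase} & \text{no action; token }1 & \text{decrement }x\text{; token }0\\
\text{second phase} & \text{decrement }y\text{; token }1\text{ iff }j=K & \text{no action; token }1\\
\text{third phase} & \text{increment }y\text{; token }1 & \text{increment }x\text{; token }1
\end{array}
\]

We check that after every step of the test exactly one of its runs has token~$1$. In the first phase this is the run that has not started the memory. Branch $j$ decrements $x$ exactly $K-j$ times, so it survives this phase if and only if $j\geq b$. In the second phase, steps $0,\dots,b-1$ are early for all survivors and can be executed. During these steps only branch $K$ has token $1$. If $b=K$, it is also the only survivor. If $b<K$, then at step $b$ every branch $j>b$ is blocked, because $y=0$. In the same step branch $b$ makes its first late move and gets token $1$.

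In both cases only branch $b$ enters the third phase. It does so with $x=y=0$, restores both counters, and records whether the tested dial shows $0$.

\smallskip\noindent\emph{Updating.}
After the four tests the control knows the set $Z$ of dials of $\M$ that show $0$. At step $0$ of the update phase, $\M'$ chooses a transition $(p,Z,\bar v,U,q)$ of $\M$. It adds $\bar v$, moves one unit from the counter of $p$ to the counter of $q$, sets the flag, and records $U$ for the duration of the phase. In the same step it moves one unit from $x_i$ to $y_i$ for each $i\in U\setminus Z$. Since $p\neq q$, this step is possible exactly when $\M$ can take the transition. At each of the other $K-1$ steps, $\M'$ moves one unit from $y_i$ to $x_i$ for each $i\in U\cap Z$. The token stays $1$.

\smallskip\noindent\emph{Correctness and size.}
The number of update phases begun within the first $t$ steps is $\varphi(t)$. By the above, the runs of $\M'$ of length $t$ that end with token $1$ correspond bijectively to the runs of $\M$ of length $\varphi(t)$. The flag says whether the run of $\M$ is accepting. This gives the stated equality.

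The control stores the phase number, the two bits, $Z$, $U$, the status of the current test, and the parity of the time. So it has constant size, and only constantly many transitions are needed outside step $0$ of the update phase. For that step, each transition of $\M$ needs just one copy. Indeed, all dials of $\M'$ then show $0$, the time is even, and the rest of the control state is determined by $p$ and $Z$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:hard}]
The following problem is \expspace-complete (see~\cite{Lipton76,Esparza98}). We are given $m$ in unary and a deterministic three-counter machine with zero tests, whose counters start at $0$ and stay below $N=2^{2^m}$. The question is whether it halts.

We simulate the given machine by a deterministic dial machine $\M$ with modulus $N$ and no counters. Three dials hold the three values. A decrement is one turn, and an increment is $N-1$ turns, timed by the fourth dial. All states are final, and $\M$ is blocked only when the given machine halts. So $\acc_{\M,N}(t)\leq1$ for all $t$, and equality holds for all $t$ if and only if the given machine does not halt.

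Apply Lemma~\ref{lem:root} $m$ times. This gives a dial machine of polynomial size, to be run with modulus $2$. Storing its dials in the state turns it into a VASS of the required form. Each map $\varphi$ is onto $\N$. Hence this VASS is unambiguous, and it is universal if and only if the given machine does not halt. As \expspace is closed under complement, the claim follows. \qed
\end{proof}

\section{Testing for Unambiguity}\label{sec:unamb}

Checking unambiguity is in \pspace for every fixed dimension~\cite{CFH20}. So for Theorem~\ref{thm:unamb} only the lower bound in dimension one is missing. The reduction for dimension two in~\cite{CFH20} stores a value $x$ as the pair $(x,N-x)$. It suffices to give the two coordinates to two different runs.

\begin{proposition}[Theorem~\ref{thm:unamb}, lower bound]
Checking unambiguity of $1$-VASS with binary encoding is \pspace-hard, even without $\eps$-transitions.
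\end{proposition}
\begin{proof}
Fearnley and Jurdzi\'nski~\cite{FJ15} proved the following problem \pspace-hard. Given a $1$-VASS $\A$, a state $p$, and numbers $m\leq N$ in binary, is there a run that keeps the counter at most $N$ and ends in $p$ with value $m$?

We build a $1$-VASS whose letters are the transitions of $\A$ and a new symbol $\star$. It contains two copies of $\A$, in which each transition reads its own name. In the second copy all effects are negated. From a new initial state, the letter $\star$ leads to the initial state of the first copy with effect $0$, and to that of the second copy with effect $N$. From $p$, the letter $\star$ leads to a new state, which is the only final one. The effect of this step is $-m$ in the first copy and $m-N$ in the second.

Each copy gives at most one accepting run per word, and only for words $\star\rho\star$ where $\rho$ is a path of $\A$ from its initial state to $p$. The first copy accepts when the values along $\rho$ are at least $0$ and the last is at least $m$. The second accepts when they are at most $N$ and the last is at most $m$. So the VASS is ambiguous exactly for the positive instances, and \pspace is closed under complement. \qed
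\end{proof}

\section{Discussion}

With Theorems~\ref{thm:univ} and~\ref{thm:unamb}, every case in the two classifications of~\cite{CFH20} has matching bounds, with one exception that we have not resolved. For fixed dimension and unary encoding, universality of unambiguous VASS remains between \nl and \nctwo. The map $V\mapsto V_D$ shows that this case is equivalent, under logarithmic-space reductions, to universality of unambiguous finite automata. The remaining difficulty therefore does not come from the counters.

The extension to bounded ambiguity raises two further questions. First, for fixed $k\geq2$, universality of $k$-ambiguous $1$-VASS with binary encoding lies between \conp and \pspace. Our \conp algorithm does not apply, because a universal $2$-ambiguous system need not be tame. Second, we do not know whether the \expspace bound still holds when $k$ is written in binary.

Finally, Lemma~\ref{lem:compress} makes no reference to VASS. It may give succinct counterexamples for other unambiguous models whose runs allow factors to be exchanged.

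\end{document}
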